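\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\V}{\mathcal V}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bg}{\mathbf g}
\newcommand{\eps}{\varepsilon}

\title{Cohomology detects Yu's property A in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brodzki, Niblo and Wright characterised Yu's property A by the vanishing of a Johnson class in degree one of their asymptotically invariant cohomology. We prove that property A is detected in every degree. For an arbitrary metric space and any $q\geq1$, the $q$-th cup power of the Johnson class vanishes if the space has property A, and has seminorm exactly $q+1$ otherwise. The method also applies to amenability and exactness of groups. The original coefficient module cannot serve in all degrees: we show that the second cohomology with coefficients in $\ell^1_0(X)$ vanishes for every space $X$.
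\end{abstract}

\maketitle

By a theorem of Johnson \cite{J}, a group is amenable exactly when its bounded cohomology with dual coefficients vanishes in all positive degrees. A single class of degree one, represented by $(g_0,g_1)\mapsto\delta_{g_1}-\delta_{g_0}$, already obstructs amenability. Johnson asked what can happen in higher degrees. Monod \cite{M06} dealt with degrees two and three for discrete groups, and the complete answer was found recently by Monod and Zhou \cite{MZ}.

\begin{thm*}[Monod--Zhou]
If $G$ is a non-amenable locally compact group, then for every $q$ there is a Banach $G$-module $V$ with $H^q_b(G,V^*)\neq0$.
\end{thm*}

The counterpart of amenability for metric spaces is property A, introduced by Yu \cite{Yu}. As in \cite{BNW}, we take the following form of it, which agrees with Yu's for spaces of bounded geometry \cite{HR}.

\begin{defn}
A metric space $X$ has \emph{property A} if for all $R,\eps>0$ there are $S>0$ and probability vectors $f(x)\in\ell^1(X)$, supported in the closed balls $B_S(x)$, such that $\|f(x)-f(y)\|_1\leq\eps$ whenever $d(x,y)\leq R$.
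\end{defn}

Answering a question of Higson, Brodzki, Niblo and Wright \cite{BNW} constructed two analogues of bounded cohomology, $H^*_{QA}(X,\V)$ and $H^*_{WA}(X,\V)$, with coefficients in an $X$-module $\V$. We recall them in Section \ref{complex}, and we write $H^*_\bullet$ for either one. The basic module is the space $\ell^1_0(X)$ of summable functions with sum zero.

\begin{thm*}[Brodzki--Niblo--Wright]
If a metric space $X$ has property A, then $H^q_\bullet(X,\V)=0$ for all $q\geq1$ and all $\V$. Conversely, a discrete metric space has property A if the Johnson class vanishes in $H^1_\bullet(X,\ell^1_0(X))$.
\end{thm*}

This leaves open whether a space without property A can have vanishing cohomology in some higher degree, or indeed in all of them. We show that it cannot. Let $\V_q$ consist of those functions in $\ell^1(X^q)$ whose sum over any one coordinate is zero, so that $\V_1=\ell^1_0(X)$. The $q$-th cup power of the Johnson cocycle is the $\V_q$-valued cocycle
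\[
\J^q(x,(y_0,\dots,y_q))=(\delta_{y_1}-\delta_{y_0})\otimes\dots\otimes(\delta_{y_q}-\delta_{y_{q-1}}).
\]
Our main result, Theorem \ref{main}, is the following dichotomy. It assumes neither bounded geometry nor countability.

\begin{thm*}
Let $X$ be a metric space without property A. Then for every $q\geq1$ the class $[\J^q]\in H^q_\bullet(X,\V_q)$ is non-zero, and its seminorm is exactly $q+1$.
\end{thm*}

Thus vanishing in any one positive degree, for all modules, is equivalent to property A. The cohomological dimension of a metric space in either theory is zero or infinite. The same dichotomy holds in bounded cohomology for amenability and for exactness of countable groups, Theorem \ref{groups}.

One would like to go further and use the module $\ell^1_0(X)$ in every degree. This turns out to be impossible, because $H^2_\bullet(X,\ell^1_0(X))=0$ for every metric space, Theorem \ref{two}. Degree two is the only positive degree in which this happens, Proposition \ref{box}.

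The proof of the main theorem has two ingredients. A space without property A carries reversible random walks which leave bounded sets very quickly. Projecting the space onto a random path turns a primitive of $\J^q$ into a bounded cochain on an interval of integers, whose value on a tuple lies almost entirely in the convex hull of that tuple. Ramsey's theorem then shows that such a cochain cannot be even an approximate primitive.

The closest earlier work is \cite{MZ}. Monod and Zhou split inflation maps to compute the bounded cohomology of free groups, and pass to other groups by measurable induction, using the Gaboriau--Lyons theorem \cite{GL} and its locally compact version. Our proof of the main theorem uses neither tool. For amenability the non-vanishing of cohomology is their result, and what we add is an explicit class, its seminorm and a direct proof. Bounded cohomology was related to exactness in \cite{DN}, and was shown to characterise it in \cite{BNNW,M11}, where the obstruction lies in degree one. Our Section \ref{walks} adapts familiar arguments on hyperfiniteness and local amenability \cite{Kai,ET,BNSWW,Sako} to arbitrary metric spaces. The use of tuples lying along a path was suggested by the aligned chains of Bucher and Monod \cite{BM}. Lemma \ref{centre} is an asymptotic relative of the fixed point theorem of Bader, Gelander and Monod \cite{BGM}.

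\section{The cochain complex}\label{complex}

We recall the non-equivariant theory of \cite{BNW}. An \emph{$X$-module} is a complex Banach space in which each vector $v$ has a support $\supp(v)\subseteq X$. The support of $0$ is empty, non-zero scalars preserve supports, and the support of a sum or of the limit of a sequence lies in the union of the supports of the terms. For $v\in\V_q$ we let $\supp(v)$ be the set of all coordinates of the tuples at which $v$ is non-zero.

Let $\Delta^k_R$ be the set of $k$-tuples in $X$ of diameter at most $R$. The space $\E^{p,q}=\E^{p,q}(X,\V)$ consists of the functions $\phi\colon X^{p+1}\times X^{q+1}\to\V$ with two properties. First, the seminorms
\[
\|\phi\|_R=\sup\{\|\phi(\bx,\by)\| : \bx\in\Delta^{p+1}_R,\ \by\in X^{q+1}\}
\]
are finite. Second, $\phi$ is \emph{controlled}: for every $R$ there is $S$ such that $\supp\phi(\bx,\by)$ lies within $S$ of every coordinate of $(\bx,\by)$ whenever $(\bx,\by)\in\Delta_R^{p+q+2}$. We only need $p=0,1$. For $p=0$ the seminorms all equal the supremum norm $\|\phi\|$, and we put
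\begin{align*}
d\phi(x,(y_0,\dots,y_{q+1}))&=\sum_i(-1)^i\phi(x,(y_0,\dots,\widehat{y_i},\dots,y_{q+1})),\\
D\phi((x_0,x_1),\by)&=\phi(x_1,\by)-\phi(x_0,\by).
\end{align*}
We use $d$ for the same alternating sum applied to any function of tuples. The map $s\phi(x,\by)=\phi(x,(x,\by))$ has norm at most one, and $ds+sd=1$ in positive degrees.

The Banach space $\E^q_{QA}$ consists of the bounded sequences $(\phi_n)$ in $\E^{0,q}$ with $\|D\phi_n\|_R\to0$ for every $R$, modulo null sequences, with norm $\limsup\|\phi_n\|$. The Banach space $\E^q_{WA}$ consists of the $\phi\in(\E^{0,q})^{**}$ with $D\phi=0$, meaning that $\phi$ annihilates $\alpha\circ D$ for every continuous functional $\alpha$ on $\E^{1,q}$. The groups $H^q_\bullet(X,\V)$ are the cohomology groups of $(\E^*_\bullet,d)$. The seminorm of a class is the infimum of the norms of its representatives. Taking weak-* limits along a non-principal ultrafilter $\omega$ gives a chain map $e_\omega\colon\E^*_{QA}\to\E^*_{WA}$ of norm at most one.

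The next lemma replaces elements of the double dual by ordinary cochains.

\begin{lemma}\label{approx}
Let $\psi\in\E^q_{WA}$ and $\theta\in\E^{0,q+1}$, let $U$ be a weak-* neighbourhood of $\psi$, and let $R,\eps>0$. There is $\psi'\in U\cap\E^{0,q}$ with
\[
\|\psi'\|\leq\|\psi\|,\qquad\|D\psi'\|_R<\eps,\qquad\|\theta-d\psi'\|<\|\theta-d\psi\|+\eps.
\]
\end{lemma}

\begin{proof}
We may take $U$ to be convex. By Goldstine's theorem, $\psi$ lies in the weak-* closure of the convex set $K=\{\psi'\in U\cap\E^{0,q}:\|\psi'\|\leq\|\psi\|\}$. Put $r=\|\theta-d\psi\|$. If the lemma fails, the pairs $(D\psi',\theta-d\psi')$ with $\psi'\in K$ avoid the open convex set $\{(\xi_1,\xi_2):\|\xi_1\|_R<\eps,\ \|\xi_2\|<r+\eps\}$. The Hahn--Banach theorem then gives functionals $\alpha_1,\alpha_2$, not both zero and bounded for $\|\cdot\|_R$ and $\|\cdot\|$ respectively, such that
\[
\operatorname{Re}\bigl(\alpha_1(D\psi')+\alpha_2(\theta-d\psi')\bigr)\geq\eps\|\alpha_1\|+(r+\eps)\|\alpha_2\|\qquad(\psi'\in K).
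\]
The inequality passes to the weak-* limit $\psi$, where the left side is at most $r\|\alpha_2\|$. This is a contradiction.
\end{proof}

The function $\J^q$ is bounded, controlled and independent of $x$. It is a cocycle, being a cup product of cocycles. It therefore defines a class in each theory, and $e_\omega$ takes one class to the other.

\begin{lemma}\label{upper}
The seminorm of $[\J^q]$ is at most $q+1$.
\end{lemma}

\begin{proof}
Let $\Alt$ denote alternation in the variables $y_0,\dots,y_q$. The standard homotopy $h$ between $\Alt$ and the identity expresses $h\phi(x,\by)$ as a fixed linear combination of values $\phi(x,\by')$, where the entries of $\by'$ are selected from those of $\by$. So $h\J^q$ is bounded, controlled and independent of $x$, and $[\J^q]=[\Alt\J^q]$.

Expand $\J^q$ into terms $\pm\delta_{y_{i_1}}\otimes\dots\otimes\delta_{y_{i_q}}$ with $i_k\in\{k-1,k\}$. A term which omits two of the variables is killed by $\Alt$. Exactly $q+1$ terms omit only one variable, so $\|\Alt\J^q\|\leq q+1$.
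\end{proof}

For the lower bound we use oriented chains. Given a set $Y$, let $C_k(Y)$ be the $\ell^1$-space of oriented $k$-simplices $[y_0,\dots,y_k]$ with vertices in $Y$. The symbol $[y_0,\dots,y_k]$ is alternating, and has norm one when its entries are distinct. Let $Z_k(Y)$ be the kernel of the boundary map $\partial$, where $\partial\colon C_0(Y)\to\C$ is summation. Any map $\pi\colon Y\to Y'$ induces a chain map $\pi_*$ of norm at most one.

Define $a\colon\ell^1(X^q)\to C_{q-1}(X)$ by $a(\delta_{\mathbf z})=[\mathbf z]$. This has norm at most one and maps $\V_q$ into $Z_{q-1}(X)$. In the exterior algebra we have
\[
(y_1-y_0)\wedge\dots\wedge(y_q-y_{q-1})=(y_1-y_0)\wedge\dots\wedge(y_q-y_0)=\sum_i(-1)^iy_0\wedge\dots\wedge\widehat{y_i}\wedge\dots\wedge y_q,
\]
and therefore
\begin{equation}\label{aJ}
a\J^q(x,\by)=\partial[\by].
\end{equation}

\section{Random walks and property A}\label{walks}

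Let $\mathcal P_S$ be the set of equivalence relations on $X$ whose classes have diameter at most $S$. It is a compact subset of $\{0,1\}^{X\times X}$. By an \emph{$R$-weight} we mean a finitely supported symmetric function $w\colon X\times X\to[0,\infty)$ vanishing off $\Delta^2_R$. We write $w(A,B)$ for the sum of $w$ over $A\times B$.

\begin{lemma}\label{partitions}
Suppose that for all $R,\eps>0$ there is $S$ such that, for every $R$-weight $w$, some relation in $\mathcal P_S$ satisfies $\sum_{x\not\sim y}w(x,y)\leq\eps\, w(X,X)$. Then $X$ has property A.
\end{lemma}

\begin{proof}
Fix $R,\eps$ and the corresponding $S$. For each finite $E\subseteq\Delta^2_R$, the minimax theorem for finite games gives a finitely supported probability measure $\PP$ on $\mathcal P_S$ with $\PP(x\not\sim y)\leq\eps$ for all $(x,y)\in E$. The events $\{x\not\sim y\}$ are open and closed. By weak-* compactness, there is a Radon probability measure $\PP$ for which the inequality holds on all of $\Delta^2_R$.

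Well-order $X$, and let $\bar x$ be the least element in the class of $x$. The events $\{\bar x\leq z\}$ and $\{\bar x<z\}$ are open, so we may put $f(x)(z)=\PP(\bar x=z)$. Radon measures are continuous along arbitrary increasing unions of open sets. Transfinite induction therefore gives $\sum_{z'\leq z}f(x)(z')=\PP(\bar x\leq z)$. Since $\bar x\leq x$, the vector $f(x)$ has total mass one, and it is supported in $B_S(x)$. Finally,
\[
|f(x)(z)-f(y)(z)|\leq\PP(\bar x=z,\ x\not\sim y)+\PP(\bar y=z,\ x\not\sim y).
\]
Summing over $z$ gives $\|f(x)-f(y)\|_1\leq2\eps$ for $d(x,y)\leq R$.
\end{proof}

\begin{defn}
An \emph{$(R,S,\lambda)$-walk} in $X$ is a Markov kernel $P$ on a non-empty finite set $F\subseteq X$, reversible with respect to a strictly positive probability measure $\nu$, such that
\begin{enumerate}
\item $P(x,y)=0$ whenever $d(x,y)>R$, and
\item for every $A\subseteq F$ of diameter at most $S$, the compression $P_A$ of $P$ to $\ell^2(A,\nu)$ has norm less than $\lambda$.
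\end{enumerate}
\end{defn}

\begin{prop}\label{walk}
Suppose that $X$ does not have property A. For every $\lambda>0$ there is $R_1$ such that $X$ carries an $(R_1,S,\lambda)$-walk for every $S$.
\end{prop}

\begin{proof}
By Lemma \ref{partitions} there are $R_0>0$ and $0<\eps<1$ with the following property. For every $S$ there is an $R_0$-weight $w$ such that $\sum_{x\not\sim y}w(x,y)>2\eps\,w(X,X)$ for all relations in $\mathcal P_S$. Fix $S$ and $w$, and choose a finite set $F_0$ with $w$ supported in $F_0\times F_0$.

For as long as possible, choose a non-empty set $A_j\subseteq F_j$ of diameter at most $S$ with $w(A_j,F_j\setminus A_j)\leq\eps\,w(A_j,F_j)$, and put $F_{j+1}=F_j\setminus A_j$. If this exhausted $F_0$, then the sets $A_j$ and the singletons outside $F_0$ would define a relation in $\mathcal P_S$ with
\[
\sum_{x\not\sim y}w(x,y)=2\sum_jw(A_j,F_{j+1})\leq2\eps\,w(X,X).
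\]
So the process stops at a non-empty set $F$, and $w(A,F\setminus A)>\eps\,w(A,F)$ for every non-empty $A\subseteq F$ of diameter at most $S$. In particular $\nu(x)=w(\{x\},F)$ is positive on $F$. Rescale $w$ so that $\nu$ is a probability measure, and put $Q(x,y)=w(x,y)/\nu(x)$ on $F$.

We now run the usual proof of Cheeger's inequality. Let $u$ be a real function on $F$ whose support has diameter at most $S$. Apply the isoperimetric inequality to the sets $\{u^2>t\}$, integrate over $t$, and use Cauchy--Schwarz. In $\ell^2(F,\nu)$ this gives
\[
\eps\|u\|^2\leq\frac12\sum_{x,y\in F}w(x,y)|u(x)^2-u(y)^2|\leq\bigl(\|u\|^2-\langle Qu,u\rangle\bigr)^{1/2}\bigl(\|u\|^2+\langle Qu,u\rangle\bigr)^{1/2}.
\]
Hence $\|Q_A\|\leq(1-\eps^2)^{1/2}$ for every $A$ of diameter at most $S$.

Choose $k$ with $(1-\eps^2)^{k/2}<\lambda$, and put $R_1=kR_0$. Carry out the construction with $S+2R_1$ in place of $S$, and let $P=Q^k$. If $A$ has diameter at most $S$ and $A'$ is its $R_1$-neighbourhood in $F$, then $P_A$ is a compression of $(Q_{A'})^k$. Thus $\|P_A\|<\lambda$.
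\end{proof}

\section{Cochains on an interval}

Write $[N]=\{0,\dots,N\}$. In this section all tuples are strictly increasing, and we identify them with subsets of $[N]$. For a chain $c$ and $I\subseteq[N]$, let $\mu(c,I)$ be the sum of the absolute values of the coefficients in $c$ of the simplices with a vertex in $I$.

\begin{lemma}\label{ramsey}
For all $q\geq1$ and $M,\eta>0$ there is $N$ with the following property. Suppose that each $q$-tuple $\sigma$ in $[N]$ is assigned a cycle $b(\sigma)\in Z_{q-1}([N])$ with
\[
\|b(\sigma)\|\leq M,\qquad\mu\bigl(b(\sigma),[N]\setminus[\min\sigma,\max\sigma]\bigr)\leq\eta.
\]
Then some $(q+1)$-tuple $\tau$ satisfies $\|\partial[\tau]-db(\tau)\|\geq(q+1)(1-2\eta)$.
\end{lemma}

\begin{proof}
Colour each $(q+2)$-tuple $\mathbf s=(s_0,\dots,s_{q+1})$ by the set of those $i\in\{1,\dots,q-1\}$ for which
\[
\mu\bigl(b(\mathbf s\setminus\{s_i,s_{i+1}\}),[s_i,s_{i+1})\bigr)>\eta.
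\]
Fix an integer $K>\max(q,qM/\eta)$. By Ramsey's theorem, if $N$ is large in terms of $q$ and $K$, there is a set $H$ of size $q+K+1$ all of whose $(q+2)$-tuples have the same colour.

This colour is empty. Indeed, suppose that it contains $i$, and let $\sigma$ consist of the first $i$ and the last $q-i$ elements of $H$. Consecutive pairs among the other $K+1$ elements give $K$ disjoint intervals $I$ with $\mu(b(\sigma),I)>\eta$. A simplex with $q$ vertices meets at most $q$ of them, so $K\eta\leq qM$, a contradiction.

Choose $t_0<r_1<t_1<\dots<r_q<t_q$ in $H$, and put $r_0=0$ and $r_{q+1}=N+1$. Let $\tau=(t_0,\dots,t_q)$ and $\tau_i=\tau\setminus\{t_i\}$. Define $\pi\colon[N]\to[q]$ to take the value $i$ on $[r_i,r_{i+1})$. Then
\[
\mu(b(\tau_i),\pi^{-1}(i))\leq\eta\qquad(0\leq i\leq q).
\]
For $0<i<q$ this holds because the colour is empty. For $i=0$ and $i=q$ it holds because $\pi^{-1}(i)$ misses $[\min\tau_i,\max\tau_i]$.

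The space $Z_{q-1}([q])$ is spanned by $\zeta=\partial[0,\dots,q]$, so $\pi_*b(\tau_i)=\alpha_i\zeta$ for some scalar $\alpha_i$. Exactly $q$ simplices of $\zeta$ contain the vertex $i$, whence $q|\alpha_i|\leq\eta$. As $\pi_*\partial[\tau]=\zeta$, we conclude that
\[
\|\partial[\tau]-db(\tau)\|\geq\Bigl|1-\sum_i(-1)^i\alpha_i\Bigr|\,\|\zeta\|\geq(1-2\eta)(q+1).\qedhere
\]
\end{proof}

\section{Non-vanishing theorems}

Call a map $b\colon\Delta^q_R\to Z_{q-1}(X)$ \emph{controlled} if, for some $S$, every vertex occurring in $b(\by)$ lies within $S$ of every coordinate of $\by$. The point of the next proposition is that $R$ does not depend on $S$.

\begin{prop}\label{core}
Suppose that $X$ does not have property A, and let $q\geq1$ and $M,\eps>0$. There is $R$ such that every controlled map $b\colon\Delta^q_R\to Z_{q-1}(X)$ bounded in norm by $M$ satisfies
\[
\|\partial[\by]-db(\by)\|\geq q+1-\eps\quad\text{for some }\by\in\Delta^{q+1}_R.
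\]
\end{prop}

\begin{proof}
Put $\eta=\eps/(4q+4)$, and take $N$ from Lemma \ref{ramsey}. Choose $0<\lambda<1$ so small that $\kappa=2\lambda/(1-\lambda)$ satisfies
\[
qM\kappa\leq\eta,\qquad2(q+1)^2\kappa\leq\eps/2.
\]
Take $R_1$ from Proposition \ref{walk}, and put $R=NR_1$. Now let $b$ be given, with control $S$, and choose an $(R_1,2(S+R),\lambda)$-walk $P$ on a set $F$.

For $z\in X$ let $A=F\cap B_{S+R}(z)$, and define
\[
u_z=\sum_{k\geq0}\lambda^{-k}P_A^k\mathbf 1_A,
\]
extended by zero to $F$. The series converges because $\|P_A\|<\lambda$. On $A$ we have $u_z\geq1$ and $P_Au_z\leq\lambda u_z$. A path of at most $N$ steps which starts within $S$ of $z$ stays in $A$. Hence
\begin{equation}\label{super}
P^ju_z(x)\leq\lambda^ju_z(x)\quad\text{and}\quad u_z(x)>0\qquad(x\in F\cap B_S(z),\ j\leq N).
\end{equation}

Let $Y=(Y_0,\dots,Y_N)$ be the stationary Markov chain with kernel $P$. For an increasing tuple $\sigma$ of times, let $Y_\sigma$ be the corresponding tuple of points, which has diameter at most $R$. Define a random map $\pi_Y\colon X\to[N]$ by letting $\pi_Y(z)$ be the first time $t$ at which $u_z(Y_t)$ attains its maximum.

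We claim that if $\by$ is a possible value of $Y_\sigma$, and $z$ lies within $S$ of every coordinate of $\by$, then
\begin{equation}\label{hull}
\PP\bigl(\pi_Y(z)\notin[\min\sigma,\max\sigma]\bigm|Y_\sigma=\by\bigr)\leq\kappa.
\end{equation}
Let $t=\max\sigma$. Given $Y_\sigma=\by$, the path after time $t$ is a chain with kernel $P$ starting at the last coordinate of $\by$. If $\pi_Y(z)=t+j$, then $u_z(Y_{t+j})\geq u_z(Y_t)$. By \eqref{super} and Markov's inequality, this has conditional probability at most $\lambda^j$. By stationarity and reversibility, the path read backwards from time $\min\sigma$ is also a chain with kernel $P$, so the same bound applies on that side. Summing over $j\geq1$ proves the claim.

For each increasing $q$-tuple $\sigma$ put
\[
\bar b(\sigma)=\EE\bigl((\pi_Y)_*b(Y_\sigma)\bigr)\in Z_{q-1}([N]).
\]
This has norm at most $M$. Once we condition on $Y_\sigma$, the cycle $b(Y_\sigma)$ is fixed, and \eqref{hull} applies to each of the $q$ vertices of each of its simplices. Therefore
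\[
\mu\bigl(\bar b(\sigma),[N]\setminus[\min\sigma,\max\sigma]\bigr)\leq qM\kappa\leq\eta.
\]
Lemma \ref{ramsey} now gives a tuple $\tau$ with $\|\partial[\tau]-d\bar b(\tau)\|\geq q+1-\eps/2$.

Applying \eqref{hull} to a single time $t$, with $z=Y_t$, shows that $\PP(\pi_Y(Y_t)\neq t)\leq\kappa$. So $(\pi_Y)_*\partial[Y_\tau]=\partial[\tau]$ outside an event of probability at most $(q+1)\kappa$, and both chains always have norm at most $q+1$. Since $d\bar b(\tau)=\EE\bigl((\pi_Y)_*db(Y_\tau)\bigr)$, we obtain
\[
\EE\|\partial[Y_\tau]-db(Y_\tau)\|\geq\|\partial[\tau]-d\bar b(\tau)\|-2(q+1)^2\kappa\geq q+1-\eps.
\]
Some value of $Y_\tau$ is the required tuple.
\end{proof}

Together with the vanishing theorem of \cite{BNW}, this yields the characterisation.

\begin{thm}\label{main}
Let $X$ be a metric space, fix $q\geq1$, and let $H_\bullet$ be either $H_{QA}$ or $H_{WA}$. The following are equivalent:
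\begin{enumerate}
\item $X$ has property A.
\item $H^q_\bullet(X,\V)=0$ for every $X$-module $\V$.
\item $[\J^q]=0$ in $H^q_\bullet(X,\V_q)$.
\item The seminorm of $[\J^q]$ is less than $q+1$.
\end{enumerate}
When these conditions fail, the seminorm of $[\J^q]$ is exactly $q+1$.
\end{thm}

\begin{proof}
The implication (1)$\implies$(2) is the theorem of \cite{BNW} quoted in the introduction, and (2)$\implies$(3)$\implies$(4) are immediate. Suppose that $X$ does not have property A. By Lemma \ref{upper}, it remains to show that the seminorm is at least $q+1$. Since $e_\omega$ does not increase seminorms, it suffices to do so in $H_{WA}$.

Let $\psi\in\E^{q-1}_{WA}(X,\V_q)$ and $\eps>0$. Take $R$ from Proposition \ref{core} with $M=\|\psi\|+1$, and then take $\psi'$ from Lemma \ref{approx} with $\theta=\J^q$. The map $b(\by)=a\psi'(y_0,\by)$ on $\Delta^q_R$ is controlled and bounded by $M$. For $\by\in\Delta^{q+1}_R$ we have
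\[
db(\by)=a\bigl(d\psi'(y_0,\by)+D\psi'((y_0,y_1),(y_1,\dots,y_q))\bigr).
\]
By \eqref{aJ} and Proposition \ref{core},
\[
q+1-\eps\leq\|\J^q-d\psi'\|+\|D\psi'\|_R\leq\|\J^q-d\psi\|+2\eps.
\]
As $\eps$ was arbitrary, $\|\J^q-d\psi\|\geq q+1$.
\end{proof}

\section{Amenability and exactness}

In this section $X=G$ is a countable group with a proper left-invariant metric, acting diagonally on $\V_q$.

\begin{lemma}\label{equivariant}
If $G$ is not amenable, then the conclusion of Proposition \ref{core} holds for equivariant maps $b$.
\end{lemma}

\begin{proof}
By Kesten's theorem \cite{K}, for every $\lambda>0$ there is a finitely supported symmetric random walk on $G$ whose left-invariant kernel $P$ has norm less than $\lambda$ on $\ell^2(G)$. Repeat the proof of Proposition \ref{core} with this kernel, with $F=G$ and with $Y_0=e$. The sets $A$ are still finite. Stationarity was used only for the backward half of \eqref{hull}.

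We have $u_{gz}(gx)=u_z(x)$, and so $\pi_{gY}(gz)=\pi_Y(z)$. Hence $(\pi_Y)_*b(Y_\sigma)$ and $\pi_Y(Y_t)$ are unchanged by left translation of the path. In each application of \eqref{hull} we may therefore translate so that $Y_{\min\sigma}=e$. By symmetry, the path read backwards from that time is then a chain with kernel $P$, independent of the future. The rest of the proof is unchanged.
\end{proof}

Let $C(\beta G,\V_q)$ be the space of functions $\xi\colon G\to\V_q$ with relatively compact range, with the action $(g\xi)(h)=g\,\xi(g^{-1}h)$. It contains $\V_q$ as the constant functions. Dropping the variable $x$, we regard $\J^q$ as a bounded equivariant cocycle on $G$.

Recall that exactness of $G$, property A for $G$ and amenability of the action on $\beta G$ are equivalent \cite{HR,Oz}. They imply that $H^q_b(G,C(\beta G,V)^{**})=0$ for all $q\geq1$ and all Banach $G$-modules $V$ \cite{M11}.

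\begin{thm}\label{groups}
Let $G$ be a countable group and let $q\geq1$.
\begin{enumerate}
\item The class $[\J^q]\in H^q_b(G,\V_q^{**})$ vanishes if $G$ is amenable, and has seminorm $q+1$ otherwise.
\item The class $[\J^q]\in H^q_b(G,C(\beta G,\V_q)^{**})$ vanishes if $G$ is exact, and has seminorm $q+1$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
Vanishing follows from \cite{J} and \cite{M11}, and the upper bound is proved as in Lemma \ref{upper}. Suppose that $G$ is non-amenable in case (1), or non-exact in case (2). Let $W$ be $\V_q$ or $C(\beta G,\V_q)$ respectively. Assume that $\|\J^q-d\psi\|<r<q+1$ for some bounded equivariant $W^{**}$-valued cochain $\psi$. Take $R$ from Lemma \ref{equivariant} or Proposition \ref{core}, with $M=\|\psi\|+1$ and $\eps=q+1-r$.

The group acts freely and with finitely many orbits on $\Delta^q_R$ and on $\Delta^{q+1}_R$. The equivariant $W$-valued functions on either set thus form a finite $\ell^\infty$-sum of copies of $W$, whose double dual consists of the equivariant $W^{**}$-valued functions. The separation argument of Lemma \ref{approx} gives an equivariant $\psi'\colon\Delta^q_R\to W$ with $\|\psi'\|<M$ and $\|\J^q-d\psi'\|<r$ on $\Delta^{q+1}_R$.

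Finitely supported vectors are dense in $\V_q$: apply the bounded projection $v\mapsto v-(\sum v)\delta_e$ in each coordinate. We may therefore perturb $\psi'$ on orbit representatives, keeping both strict inequalities. In case (1) we arrange that its values are finitely supported. In case (2) we arrange that each value is a function whose range is a finite set of finitely supported vectors.

In case (1), the map $b=a\psi'$ is equivariant and controlled. In case (2), the map $b(\by)=a(\psi'(\by)(e))$ is controlled, because $b(g\by)=g\,a(\psi'(\by)(g^{-1}))$. In both cases $\|\partial[\by]-db(\by)\|<r$ throughout $\Delta^{q+1}_R$, which contradicts the choice of $R$.
\end{proof}

\section{Coefficients in $\ell^1_0(X)$}

We return to an arbitrary metric space $X$, and ask whether $\V_q$ can be replaced by $\ell^1_0(X)$ in Theorem \ref{main}. Throughout this section $\chi(t)=\min(1,\max(0,t))$. The first step is to find approximate primitives for local $1$-cocycles with values in $\ell^1$, with no condition on supports.

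\begin{lemma}\label{centre}
Let $R>0$ and $0<\gamma\leq1$. Suppose that $c\colon X\times X\to\ell^1(X)$ is bounded by $1$, and that
\[
\|c(x,y)-c(x,x')-c(x',y)\|_1\leq\gamma^2\quad\text{whenever }d(x,x')\leq R,\ d(x,y)\leq26R/\gamma.
\]
Then there is $f\colon X\to\ell^1(X)$, bounded by $72$, such that $\|f(x')-f(x)-c(x,x')\|_1\leq350\sqrt\gamma$ whenever $d(x,x')\leq R$.
\end{lemma}

\begin{proof}
It suffices to treat real-valued $c$ and obtain the constants $36$ and $175$. We use the classical embedding of $\ell^1$ in Hilbert space. For real $v\in\ell^1(X)$, let $h_v$ be the indicator function of $\{(z,t)\in X\times\R:t<v(z)\}$. Then $\|h_v-h_w\|_2^2=\|v-w\|_1$, where $X$ carries counting measure. On the real affine Hilbert space $\mathcal A=h_0+L^2(X\times\R)$, the formula $T_v\xi(z,t)=\xi(z,t-v(z))$ defines an affine isometry, and $T_vh_w=h_{v+w}$.

To return to $\ell^1(X)$, put
\[
m(\xi)(z)=\int_\R\bigl(\chi(3\xi(z,t)-1)-h_0(z,t)\bigr)\,dt\qquad(\xi\in\mathcal A).
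\]
The integrand is bounded by $1$. It vanishes off the set $\{|\xi-h_0|>1/3\}$, which has measure at most $9\|\xi-h_0\|_2^2$. Hence $\|m(\xi)\|_1\leq9\|\xi-h_0\|_2^2$, and a change of variable gives $m(T_v\xi)=m(\xi)+v$. Let $\mathcal B$ be the ball of radius $3$ about $h_0$. For $\xi,\xi'\in\mathcal B$ the two integrands agree off a set of measure at most $162$, so Cauchy--Schwarz gives
\begin{equation}\label{lip}
\|m(\xi)-m(\xi')\|_1\leq3\sqrt{162}\,\|\xi-\xi'\|_2\leq39\|\xi-\xi'\|_2.
\end{equation}

For $x\in X$ define
\[
E_x(\xi)=\sup_{y\in X}\bigl(\|\xi-h_{c(x,y)}\|_2^2-\gamma\,d(x,y)/R\bigr).
\]
This is the sum of $\|\xi-h_0\|_2^2$ and a finite, lower semicontinuous, convex function. It therefore has a unique minimiser $\xi_x$, and $E_x(\xi)\geq E_x(\xi_x)+\|\xi-\xi_x\|_2^2$ for all $\xi$. From $\|\xi_x-h_{c(x,x)}\|_2^2\leq E_x(\xi_x)\leq E_x(h_0)\leq1$ we get $\|\xi_x-h_0\|_2\leq2$. Thus $f(x)=-m(\xi_x)$ has norm at most $36$.

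Let $d(x,x')\leq R$ and $v=c(x,x')$. The function
\[
E'(\xi)=E_{x'}(T_{-v}\xi)=\sup_{y\in X}\bigl(\|\xi-h_{v+c(x',y)}\|_2^2-\gamma\,d(x',y)/R\bigr)
\]
is minimised at $\xi'=T_v\xi_{x'}\in\mathcal B$. For $\xi\in\mathcal B$, the norms occurring in $E_x(\xi)$ and $E'(\xi)$ are at most $4$ and $5$ respectively. Both suprema are non-negative, so points $y$ with $d(x,y)>26R/\gamma$ contribute to neither. For the remaining $y$ we have $\|h_{c(x,y)}-h_{v+c(x',y)}\|_2\leq\gamma$, so corresponding terms differ by at most $9\gamma+\gamma$. Hence $|E_x-E'|\leq10\gamma$ on $\mathcal B$, and
\[
\|\xi'-\xi_x\|_2^2\leq E_x(\xi')-E_x(\xi_x)\leq20\gamma.
\]
Since $f(x')-f(x)-v=m(\xi_x)-m(\xi')$, the result follows from \eqref{lip}.
\end{proof}

\begin{prop}\label{primitive}
Let $R>0$ and $0<\gamma\leq1$. Suppose that $\phi\in\E^{0,2}(X,\ell^1_0(X))$ satisfies $\|\phi\|\leq1$, $d\phi=0$ and $\|D\phi\|_R\leq\gamma^2/2$. Then $\phi=d\psi$ for some $\psi\in\E^{0,1}(X,\ell^1_0(X))$ with $\|\psi\|\leq300$ and $\|D\psi\|_R\leq1500\sqrt\gamma$.
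\end{prop}

\begin{proof}
We write the variable $x$ as a subscript. Fix $o\in X$ and put $b_x(y_0,y_1)=\phi_x(o,y_0,y_1)$. Then $db=\phi$, $\|b\|\leq1$ and $\|Db\|_R\leq\gamma^2/2$. The cochain $b$ need not be controlled, and we will correct it by a coboundary.

Choose a non-decreasing function $S(r)$ such that $\phi_x(\by)$ is supported in $B_{S(r)}(x)$ whenever all $y_i$ lie in $B_r(x)$. The function
\[
\rho(t)=\inf_{r\geq0}\bigl(r+\max(0,t-S(r))\bigr)
\]
is $1$-Lipschitz, tends to infinity, and is at most $r$ for $t\leq S(r)$. Put $L=26R/\gamma^2$, and define functions on $X$ by $\theta_{x,r}(z)=\chi\bigl((\rho(d(x,z))-r)/L\bigr)$. They act on $\ell^1(X)$ by multiplication, and have the following properties:
\begin{enumerate}
\item[(a)] $\theta_{x,r}\phi_x(\by)=0$ if all $y_i$ lie in $B_r(x)$;
\item[(b)] $\|\theta_{x,r}-\theta_{x',r'}\|_\infty\leq(d(x,x')+|r-r'|)/L$;
\item[(c)] $\theta_{x,r'}\theta_{x,r}=\theta_{x,r'}$ if $r'\geq r+L$.
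\end{enumerate}

Let $c(x,y)=\theta_{x,L}b_x(x,y)$. If $d(x,x')\leq R$ and $d(x,y)\leq L$, then
\[
c(x,y)-c(x,x')-c(x',y)=-\theta_{x,L}\phi_x(x,x',y)+\bigl(\theta_{x,L}b_x(x',y)-\theta_{x',L}b_{x'}(x',y)\bigr).
\]
By (a) and (b), this has norm at most $R/L+\gamma^2/2\leq\gamma^2$. Take $f$ from Lemma \ref{centre}, and set
\[
u_x(y)=\theta_{x,\,d(x,y)+2L}\bigl(b_x(x,y)+f(x)\bigr).
\]
Then $\|u\|\leq73$.

The cochain $b-du$ is controlled. Indeed, let $y_0,y_1\in B_r(x)$ and $\rho(d(x,z))\geq r+3L$. Both cut-off functions equal $1$ at $z$, so $(b-du)_x(y_0,y_1)(z)=\phi_x(x,y_0,y_1)(z)=0$. As $\rho$ tends to infinity, this covers all $z$ outside a ball about $x$ whose radius depends only on $r$.

To estimate $Du$, let $d(x,x')\leq R$ and write $\theta=\theta_{x,\,d(x,y)+2L}$. By (b), the vector $u_{x'}(y)$ differs from $\theta(b_x(x',y)+f(x'))$ by at most $146R/L+\gamma^2/2\leq7\gamma^2$. By (a) and (c),
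\[
\theta\,b_x(x',y)=\theta\bigl(b_x(x,y)-b_x(x,x')\bigr)=\theta\bigl(b_x(x,y)-c(x,x')\bigr).
\]
Consequently
\[
\theta\bigl(b_x(x',y)+f(x')\bigr)-u_x(y)=\theta\bigl(f(x')-f(x)-c(x,x')\bigr),
\]
and so $\|Du\|_R\leq357\sqrt\gamma$.

Finally, put $u'_x(y)=u_x(y)-\bigl(\sum_zu_x(y)(z)\bigr)\delta_y$ and $\psi=b-du'$. Then $\psi$ is controlled, takes values in $\ell^1_0(X)$, and satisfies $d\psi=\phi$. Moreover $\|\psi\|\leq1+4\cdot73$ and $\|D\psi\|_R\leq\gamma^2/2+4\cdot357\sqrt\gamma$.
\end{proof}

\begin{thm}\label{two}
For every metric space $X$ we have $H^2_{QA}(X,\ell^1_0(X))=H^2_{WA}(X,\ell^1_0(X))=0$.
\end{thm}

\begin{proof}
Let $n\geq1$, and call $\phi'\in\E^{0,2}$ \emph{$n$-good} if $\|\phi'\|\leq1/2$ and both $\|d\phi'\|$ and $\|D\phi'\|_n$ are at most $1/(8n^2)$. In that case Proposition \ref{primitive} applies to the cocycle $\phi'-sd\phi'$, with $R=n$ and $\gamma=1/n$. It gives $\psi'$ with
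\begin{equation}\label{good}
\|\psi'\|\leq300,\qquad\|D\psi'\|_n\leq1500/\sqrt n,\qquad\|\phi'-d\psi'\|\leq1/(8n^2).
\end{equation}

Let $\phi$ be a cocycle in either complex, scaled to have norm less than $1/2$. If $\phi=(\phi_k)\in\E^2_{QA}$, there are $n_k\to\infty$ such that $\phi_k$ is $n_k$-good for all large $k$. The cochains given by \eqref{good} then define a primitive in $\E^1_{QA}$.

Now let $\phi\in\E^2_{WA}$. For each weak-* neighbourhood $U$ of $\phi$ and each $n$, Lemma \ref{approx} with $\theta=0$ gives an $n$-good cochain in $U$. The cochains given by \eqref{good} form a bounded net, indexed by the pairs $(U,n)$. Let $\psi$ be a weak-* cluster point. Then $d\psi=\phi$. Also $D\psi=0$, since every continuous functional on $\E^{1,1}$ is bounded for one of the seminorms $\|\cdot\|_R$.
\end{proof}

There is no such theorem in higher degrees. Let $G$ be an infinite finitely generated group, and let $N_1\supseteq N_2\supseteq\cdots$ be proper normal subgroups of finite index with trivial intersection. The \emph{box space} $X$ is the disjoint union of the Cayley graphs $X_m=G/N_m$, metrised so that $d(X_m,X\setminus X_m)\to\infty$.

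\begin{prop}\label{box}
For $q\geq2$ there is a linear surjection $H^q_\bullet(X,\ell^1_0(X))\to H^{q-1}_b(G,\C)$. If $G$ is free and non-abelian, then $H^q_\bullet(X,\ell^1_0(X))$ is infinite-dimensional for every $q\geq3$.
\end{prop}

\begin{proof}
Fix $o\in X$ and distinct points $o_m,o_m'\in X_m$. For $j\geq1$ and $\xi\in\E^{0,j}$, define a bounded function on $G^j$ by
\[
\Lambda\xi(g_1,\dots,g_j)=\lim_{m\to\omega}\frac1{|X_m|}\sum_{x\in X_m}\xi(x,(o,xg_1,\dots,xg_j))(o_m).
\]
Each value of $\Lambda\xi$ is a functional of $\xi$ of norm at most one, so $\Lambda$ extends to the double dual. In $\Lambda d\xi(\bg)$, the term omitting $o$ is the limit of the averages of $\xi(x,x\bg)(o_m)$. This limit is zero, because $\xi$ is controlled and the proportion of points of $X_m$ within a fixed distance of $o_m$ tends to zero. Hence $\Lambda d=-d\Lambda$. Substituting $xh$ for $x$ shows that $\Lambda\xi(h\bg)-\Lambda\xi(\bg)$ is a continuous functional of $D\xi$. So $\Lambda$ takes $\E^j_{WA}$ to invariant cochains, and it induces a map $H^q_{WA}(X,\ell^1_0(X))\to H^{q-1}_b(G,\C)$. It remains to show that $\Lambda e_\omega$ is onto.

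Let $c$ be a bounded invariant $(q-1)$-cocycle on $G$. Choose positive numbers $r_m\to\infty$ such that $g\mapsto xg$ maps $B_{r_m}(e)$ bijectively onto $B_{r_m}(x)\subseteq X_m$ for every $x\in X_m$. If $x\in X_m$ with $m\geq n$, and $y_i=xg_i$ with $g_i\in B_{r_m}(e)$, put
\[
u_n(x,\by)=\chi\bigl(2-4\max_id(x,y_i)/r_m\bigr)\,c(\bg)\,(\delta_{o_m}-\delta_{o_m'}).
\]
Put $u_n(x,\by)=0$ in all other cases. If $x\in X_m$ and $d(x,x')\leq R\leq r_m/2$, invariance of $c$ gives $\|u_n(x',\by)-u_n(x,\by)\|_1\leq8R\|c\|/r_m$. Hence $\|Du_n\|_R\to0$ for every $R$.

For $x\in X_m$, the vector $du_n(x,\by)$ is supported in $X_m$, and it vanishes when all $y_i$ lie within $r_m/4$ of $x$. Only finitely many $m$ have $r_m<4R$, so $du_n$ is controlled. Thus $(du_n)$ is a cocycle in $\E^q_{QA}$. For $x\in X_m$ with $m$ large, $u_n(x,\cdot)$ vanishes on tuples containing $o$. It follows that $\Lambda du_n=c$ for every $n$, which proves surjectivity.

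The last assertion follows from \cite[Theorem B]{MZ}, which states that a non-abelian free group has infinite-dimensional real bounded cohomology in every degree at least two.
\end{proof}

Vanishing with coefficients in $\ell^1_0(X)$ thus characterises property A in degree one, and does not do so in degree two. We do not know whether it does so in any degree $q\geq3$.

\begin{thebibliography}{99}

\bibitem{BGM} U. Bader, T. Gelander and N. Monod, \emph{A fixed point theorem for $L^1$ spaces}, Invent. Math. 189 (2012), 143--148.

\bibitem{BNNW} J. Brodzki, G. A. Niblo, P. W. Nowak and N. Wright, \emph{Amenable actions, invariant means and bounded cohomology}, J. Topol. Anal. 4 (2012); arXiv:1004.0295.

\bibitem{BNSWW} J. Brodzki, G. A. Niblo, J. \v Spakula, R. Willett and N. Wright, \emph{Uniform local amenability}, J. Noncommut. Geom. 7 (2013), 583--603.

\bibitem{BNW} J. Brodzki, G. A. Niblo and N. Wright, \emph{A cohomological characterisation of Yu's property A for metric spaces}, Geom. Topol. 16 (2012), 391--432; arXiv:1002.5040.

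\bibitem{BM} M. Bucher and N. Monod, \emph{The bounded cohomology of $\mathrm{SL}_2$ over local fields and $S$-arithmetic groups}, Int. Math. Res. Not. (2019).

\bibitem{DN} R. G. Douglas and P. W. Nowak, \emph{Invariant expectations and vanishing of bounded cohomology for exact groups}, J. Topol. Anal. 3 (2011); arXiv:1001.0718.

\bibitem{ET} G. Elek and \'A. Tim\'ar, \emph{Quasi-invariant means and Zimmer amenability}, preprint (2011).

\bibitem{GL} D. Gaboriau and R. Lyons, \emph{A measurable-group-theoretic solution to von Neumann's problem}, Invent. Math. 177 (2009), 533--540.

\bibitem{HR} N. Higson and J. Roe, \emph{Amenable group actions and the Novikov conjecture}, J. Reine Angew. Math. 519 (2000), 143--153.

\bibitem{J} B. E. Johnson, \emph{Cohomology in Banach algebras}, Mem. Amer. Math. Soc. 127 (1972).

\bibitem{Kai} V. A. Kaimanovich, \emph{Amenability, hyperfiniteness, and isoperimetric inequalities}, C. R. Acad. Sci. Paris S\'er. I 325 (1997), 999--1004.

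\bibitem{K} H. Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. 7 (1959), 146--156.

\bibitem{M06} N. Monod, \emph{An invitation to bounded cohomology}, Proceedings of the ICM (Madrid, 2006), Vol. II, 1183--1211.

\bibitem{M11} N. Monod, \emph{A note on topological amenability}, Int. Math. Res. Not. (2011), 3872--3884.

\bibitem{MZ} N. Monod and Z. Zhou, \emph{Johnson's dimension problem, bounded cohomology of free groups, and a convex splitting}, arXiv:2612.34396.

\bibitem{Oz} N. Ozawa, \emph{Amenable actions and exactness for discrete groups}, C. R. Acad. Sci. Paris S\'er. I 330 (2000), 691--695.

\bibitem{Sako} H. Sako, \emph{Property A and the operator norm localization property for discrete metric spaces}, J. Reine Angew. Math. 690 (2014); arXiv:1203.5496.

\bibitem{Yu} G. Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space}, Invent. Math. 139 (2000), 201--240.

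\end{thebibliography}

\end{document}
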